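# Optimal Private Incremental Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** In private incremental regression, datapoints arrive one at a time, and after each arrival a differentially private algorithm must publish a near-minimizer of the least-squares loss on the history. Kasiviswanathan, Nissim and Jin introduced this problem. For streams of length $T$ in dimension $d$, they achieved excess empirical risk $\approx\sqrt d\,\log^{3/2}T$, and alternatively $\approx T^{1/3}W^{2/3}$ plus terms that grow with the optimal loss. Here $W$ is the sum of the Gaussian widths of the input domain and of the constraint set $\mathcal C$.

We give an efficient mechanism whose excess risk, for fixed privacy and confidence parameters, is $O(w(\mathcal C)\Lambda+\Lambda^{3/2}+\log T)$, where $w(\mathcal C)$ is the Gaussian width of $\mathcal C$ and $\Lambda=O(\min\{\log T,\log d+\log\log T\})$. The bound depends on neither the input domain nor the optimal loss. For the Euclidean ball we prove a matching lower bound: over a wide range of parameters, the optimal excess risk under $(\epsilon,\delta)$-differential privacy is
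$$\Theta\Big(\big(\sqrt{d\log(1/\delta)}\,\log d+\log T\big)/\epsilon\Big).$$
Kasiviswanathan et al. also asked whether general convex losses admit bounds like those for regression. We show that they do not. Once $d\ge\log_2T$, their generic $\approx(Td)^{1/3}$ bound is optimal up to logarithmic factors, even for smooth losses.

## 1 Introduction

A model trained on sensitive records is often republished as more records come in. An early record then influences a long sequence of releases, and differential privacy [13] has to protect it against an observer who sees all of them. This paper studies how much accuracy that protection costs.

**Incremental Setting.** We use the model of Kasiviswanathan, Nissim and Jin [22]. Fix a compact convex set $\mathcal C\subset\mathbb R^d$ and a loss $\jmath(\theta;z)$ that is convex in $\theta$. At each time $t\in[T]$, the algorithm receives $z_t$ and outputs $\theta_t\in\mathcal C$, aiming to minimize $\sum_{i\le t}\jmath(\theta;z_i)$. This is *incremental empirical risk minimization (ERM)*. In *incremental linear regression*, $z_t=(x_t,y_t)$ with $\|x_t\|\le1$ and $|y_t|\le1$, and the objective is
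$$\mathcal L_t(\theta)=\sum_{i\le t}(y_i-\langle x_i,\theta\rangle)^2 .$$

Three mechanisms are given in [22]. The first reruns a batch algorithm periodically and applies to all convex Lipschitz losses. The second tracks the gradient of $\mathcal L_t$ with the Tree Mechanism. The third adds a random projection, which replaces the dimension by Gaussian widths at the price of a polynomial factor in $T$.

### 1.1 Our Results

**Definition 1** ([22]). An incremental algorithm is an *$(\alpha,\beta)$-estimator* if, on every stream, with probability at least $1-\beta$,
$$\sum_{i\le t}\jmath(\theta_t;z_i)-\min_{\theta\in\mathcal C}\sum_{i\le t}\jmath(\theta;z_i)\le\alpha\qquad\text{for all }t\in[T].$$

Throughout the paper, $L=\ln(1/\delta)$.

| Problem | Upper bound in [22] | This paper |
|---|---|---|
| Convex Lipschitz ERM | $\tilde O\big((Td/\epsilon^2)^{1/3}\big)$ | $\Omega\big((TdL/\epsilon^2)^{1/3}\big)$ for $d\ge\log_2T$ |
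| Regression, any $\mathcal C$ | $\tilde O\big(T^{1/3}W^{2/3}/\epsilon+T^{1/6}W^{1/3}\mathrm{OPT}^{1/2}+T^{1/4}W^{1/2}\mathrm{OPT}^{1/4}\big)$ | $O\big((\sqrt L\,\Lambda(w(\mathcal C)+\sqrt\Lambda)+\log T)/\epsilon\big)$ |
| Regression, unit ball | $O\big(\sqrt L\,(\sqrt d+\sqrt{\log T})\log^{3/2}T/\epsilon\big)$ | $\Theta\big((\sqrt{dL}\log d+\log T)/\epsilon\big)$ |

*Table 1: Excess risk for constant $\beta$ and $\mathcal C$ inside the unit ball. All bounds are capped at $O(T)$, and $\tilde O$ hides powers of $\log(Td/\delta)$. Here $W=w(\mathcal X)+w(\mathcal C)$ for the covariate domain $\mathcal X$, and $\mathrm{OPT}=\min_{\mathcal C}\mathcal L_T$. The exact statements and parameter ranges are in Theorems 3.1 and 4.5 and Corollary 5.3.*

**(1) The Generic Transformation Is Optimal.** Remark 4.4 of [22] asks whether excess risk $\approx\sqrt d$ is achievable for general convex losses. Theorem 3.1 gives a negative answer. The excess risk must be polynomial in $T$ already in dimension $10$, and periodic recomputation is optimal up to logarithmic factors from dimension $\log_2T$ on.

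**(2) Private Incremental Linear Regression Using Leverage Scores.** Our main result is Theorem 4.5, which improves both regression theorems of [22]. It rests on two observations.

First, gradient noise matters only along differences of points of $\mathcal C$. Its effect is therefore governed by $w(\mathcal C)$, and no projection is needed.

Second, the quadratic loss accumulates curvature. A point of low leverage lies mostly in directions that are already strongly curved, and there it can be hidden almost for free. Only $\mathrm{poly}(d,\log T)\sqrt L/\epsilon$ points have high leverage, and these fit into a tree of depth $\Lambda$ instead of $\log T$.

**(3) Matching Lower Bounds for Regression.** On the Euclidean ball, both the term $\sqrt{dL}\log d/\epsilon$ and the term $\log T/\epsilon$ are necessary. Compared with the batch bound $O(\sqrt{dL}/\epsilon)$, incremental release thus costs a factor $\log d$ and an additive $\log T/\epsilon$.

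**Organization.** Section 2 sets up notation and tools. Sections 3, 4 and 5 prove results (1), (2) and (3), respectively. Appendix A states the standard facts we use, and Appendices B and C prove three auxiliary lemmas.

### 1.2 Related Work

**Private ERM.** Bassily et al. [4] determined the worst-case batch rates up to logarithmic factors. Talwar et al. [25] obtained batch bounds in terms of Gaussian width. Wang [26] analyzed how curvature reduces the effect of perturbing the sufficient statistics in batch regression.

**Private Incremental Algorithms.** The Tree Mechanism is due to Dwork et al. [14] and Chan et al. [7]. Our handling of high-leverage points is the private partitioning method of Dwork et al. [15] for sparse streams. What we add is a reduction from *every* regression stream to a sparse one.

Lower bounds for continual counting were proved by Henzinger et al. [19] and Cohen et al. [9]. Tight bounds for the maximum error are due to Bairaktari et al. [3] and Harrison and Leeman [18]. These do not transfer to regression, which can be strictly easier than counting (Section 5.3).

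Jain et al. [20] proved $\approx T^{1/3}$ lower bounds for continually finding the largest of polynomially many counts. Their inputs are bounded in $L_\infty$ rather than $L_2$, so their result does not answer the question of [22]. Section 3 borrows their idea of following the private data with public points that act as queries.

**Regression on Streams.** Aryanfard et al. [2] recently gave a continual mechanism for *unconstrained* regression, together with lower bounds for constrained private least squares. We could not consult their full text and make no quantitative comparison with it. Gogate et al. [17] continually release an approximation of the value of the least-squares loss.

**Leverage Scores and Shaped Noise.** The determinant bound on sums of online leverage scores is standard [1, 10]. Shifting a noisy Gram matrix to make it positive definite appears in Shariff and Sheffet [23]. Noise shaped by a privately computed covariance matrix is used by Kamath et al. [21] and, for bandits, by Zhou [27].

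**Fingerprinting.** Two of our lower bounds use fingerprinting [5], in the score form of Cai et al. [6], together with the replication argument of Steinke and Ullman [24]. The role of the trace norm in Section 5.1 is inspired by [16, 19], which treat algorithms that estimate the sums themselves. Section 5.2 adapts the argument of [9].

## 2 Preliminaries

**Notation.** We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $B_2^d$ for the unit ball. For $A\succeq0$, let $\|u\|_A^2=u^\top Au$. Let $\mathrm{clip}(v)=v/\max\{1,\|v\|\}$, and interpret $v/\|v\|$ as $0$ when $v=0$. A *standard Gaussian* vector or matrix has independent $\mathcal N(0,1)$ entries. We assume $T\ge2$, $0<\epsilon\le1$ and $0<\delta,\beta\le1/2$.

For a bounded set $S$, let $\|S\|=\sup_{a\in S}\|a\|$. Its *Gaussian width* is $w(S)=\mathbb E\sup_{a\in S}\langle a,g\rangle$, where $g$ is standard Gaussian.

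**Differential Privacy on Streams.** We use the same privacy notion as [22].

**Definition 2** ([13, 14]). An algorithm is *$(\epsilon,\delta)$-differentially private* if, for all streams $\Gamma,\Gamma'$ that differ in one position and every measurable set $\mathcal R$ of output sequences,
$$\Pr[\mathrm{Alg}(\Gamma)\in\mathcal R]\le e^\epsilon\Pr[\mathrm{Alg}(\Gamma')\in\mathcal R]+\delta.$$

**Tree Mechanism.** There are fewer than $2n$ dyadic intervals $\{(a-1)2^j+1,\dots,a2^j\}$ contained in $[n]$. Each index lies in at most $\lfloor\log_2n\rfloor+1$ of them, and each prefix is a disjoint union of at most that many. Let $e(I)$ be the last index of $I$.

On inputs $\upsilon_1,\dots,\upsilon_n$, the *Tree Mechanism with node noise* $(N_I)$ publishes $\sum_{i\in I}\upsilon_i+N_I$ when input $e(I)$ arrives. It estimates a prefix sum by adding the published values of the intervals that make up the prefix.

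**Tools for Lower Bounds.** The following two lemmas are proved in Appendix C. The first limits how well a private output can correlate with a Gaussian parameter.

**Lemma 2.1.** *Let $\Sigma\succ0$ be a $K\times K$ matrix. Let $\mu\in\mathbb R^{K\times N}$ have independent $\mathcal N(0,\Sigma)$ columns, and denote its rows by $\mu_b$. For $s>0$, put*
$$Z_{b,i}=s\mu_b+\xi_{b,i}\qquad(b\in[K],\ i\in[n]),$$
*where the $\xi_{b,i}\in\mathbb R^N$ are standard Gaussian, independent of each other and of $\mu$. Assume $\delta\le\min\{e^{-2},(\epsilon/N)^2\}$, and let $k=\lfloor L/(2\epsilon)\rfloor$.*

*Suppose a stream is built from $Z$ so that each $Z_{b,i}$ affects at most $k$ positions. If $\phi\in\mathbb R^{K\times N}$ is the output of an $(\epsilon,\delta)$-differentially private algorithm on this stream and $\|\phi\|_F\le1$, then*
$$\mathbb E\langle\phi,\Sigma^{-1}\mu\rangle\le4sn\sqrt{KL}.$$

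The second lemma accounts for failure events.

**Lemma 2.2.** *Let $g\sim\mathcal N(0,v^2I_N)$, let $\psi$ be a random vector with $\|\psi\|\le1$, and let $Y\ge0$ be a random variable. Let $F,F'$ be events with $\Pr[F\mid g]\le1/4$ and $\Pr[F']\le e^{-10}$. If $\langle\psi,g\rangle\ge\|g\|-Y$ outside $F\cup F'$, then*
$$\mathbb E\langle\psi,g\rangle\ge\tfrac38v\sqrt N-\mathbb EY.$$

## 3 Private Incremental ERM: The Generic Mechanism Is Optimal

A convex function can store unrelated vectors in its gradients at many separated locations. Linear losses can then move the minimizer from one location to the next, so that an accurate algorithm has to reveal all of these vectors.

**The Loss Function.** Let $r=T^{-1/d}/4$. By a volume comparison, a maximal $2r$-separated subset of $\frac12B_2^d$ has at least $(4r)^{-d}=T$ points. Fix $m\le T$ of them, $a_1,\dots,a_m$, and put $a_0=0$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. For $\|u\|\le1$, let $b_u(v)=\chi(\|v\|^2)\langle u,v\rangle$. Differentiating gives
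$$\|\nabla b_u\|\le1+2\|\chi'\|_\infty,\qquad\|\nabla^2b_u\|\le4\|\chi''\|_\infty+6\|\chi'\|_\infty.$$
Choose an absolute constant $\gamma\in(0,\frac14]$ such that $\gamma$ times either bound is at most $\frac12$. For $z=(z_1,\dots,z_m)\in(B_2^d)^m$, define
$$f_z(\theta)=\tfrac12\|\theta\|^2+\gamma r^2\sum_{j=1}^m b_{z_j}\Big(\frac{\theta-a_j}{r}\Big).$$
The summands have disjoint supports, so $\frac12I\preceq\nabla^2f_z\preceq\frac32I$. Moreover, $f_z$ is affine in $z$, and
$$\nabla f_z(\theta)=\theta+\gamma rz_j\qquad\text{whenever }\|\theta-a_j\|<r/2.\tag{1}$$

There are two kinds of datapoints. A *record* $z\in(B_2^d)^m$ has loss $(1+f_z(\theta))/2$, and a *shift* $v\in B_2^d$ has loss $(1-\langle v,\theta\rangle)/2$. On $B_2^d$, all these losses are nonnegative, convex and $1$-Lipschitz, and have $1$-Lipschitz gradients.

**Theorem 3.1.** *Let $\mathcal C=B_2^d$, $\delta\le(\epsilon/(Td))^2$ and $T\ge4000L^2/\epsilon$. For a suitable $m$, every $(\epsilon,\delta)$-differentially private $(\alpha,1/4)$-estimator for the above loss satisfies*
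$$\alpha=\Omega\Big(T^{-3/d}\min\Big\{T,\ \Big(\frac{Td\log(1/\delta)}{\epsilon^2}\Big)^{1/3}\Big\}\Big).$$

*Proof.* The hypotheses imply $\delta\le e^{-2}$. Set
$$k=\Big\lfloor\frac L{2\epsilon}\Big\rfloor,\qquad n=\Big\lfloor\frac1{20}\min\Big\{\frac Tk,\Big(\frac{Td}{kL}\Big)^{1/3}\Big\}\Big\rfloor,\qquad m=\Big\lfloor\frac T{2nk}\Big\rfloor,\qquad N=md.$$
These are positive integers, and $nk=\Omega(\min\{T,(TdL/\epsilon^2)^{1/3}\})$. Since $T/k\le4nm$, we have $n^3\le4nmd/(8000L)$, that is,
$$n^2\le N/(2000L).\tag{2}$$

**The Stream.** Let $\mu,\xi_1,\dots,\xi_n\in\mathbb R^N$ be independent standard Gaussian vectors, and put $Z_i=\mu+\xi_i$. View $Z_i$ as $m$ blocks $Z_i^1,\dots,Z_i^m\in\mathbb R^d$. Let $\omega=1/(8\sqrt{d+\ln T})$.

The stream begins with $k$ copies of the record $(\mathrm{clip}(\omega Z_i^j))_{j\le m}$ for each $i\in[n]$. It continues with $m$ rounds, where round $j$ consists of $nk$ copies of the shift $a_j-a_{j-1}$. This uses $(m+1)nk\le T$ positions, and the rest are filled with the shift $0$.

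Let $F$ be the event that the excess risk exceeds $\alpha$ at some time, and let $F'$ be the event that clipping changes some block. There are at most $T$ blocks, each distributed as $\mathcal N(0,2I_d)$. Fact A.3(iii) with $x=\ln T+10$ gives $\Pr[F']\le e^{-10}$.

**Decoding.** Let $\bar Z$ be the average of the $Z_i$. Outside $F'$, the total loss after round $j$ equals, up to an additive constant,
$$\tfrac{nk}{2}\big(f_{\omega\bar Z}(\theta)-\langle a_j,\theta\rangle\big).$$
This function is $(nk/4)$-strongly convex. By (1), its gradient vanishes at $a_j-\gamma r\omega\bar Z^j\in B_2^d$.

Let $\theta^{(j)}$ be the output after round $j$, and put $\hat Z^j=(a_j-\theta^{(j)})/(\gamma r\omega)$. Outside $F\cup F'$, strong convexity gives
$$\|\hat Z^j-\bar Z^j\|^2\le\frac{8\alpha}{nk(\gamma r\omega)^2}\qquad\text{for all }j.$$

Suppose that $\alpha\le nk(\gamma r\omega)^2d/2048$. Then $\|\hat Z-\bar Z\|\le\sqrt N/16$ outside $F\cup F'$, and there $\phi=\hat Z/\|\hat Z\|$ satisfies $\langle\phi,\bar Z\rangle\ge\|\bar Z\|-\sqrt N/8$. Lemma 2.2 gives $\mathbb E\langle\phi,\bar Z\rangle\ge\sqrt N/4$. Since $\mathbb E[\mu\mid Z]=\frac n{n+1}\bar Z$, it follows that
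$$\mathbb E\langle\phi,\mu\rangle\ge\sqrt N/8.$$
On the other hand, Lemma 2.1 with $K=1$, $\Sigma=1$ and $s=1$, together with (2), gives
$$\mathbb E\langle\phi,\mu\rangle\le4n\sqrt L<\sqrt N/8.$$
This is a contradiction, so $\alpha=\Omega(nk\,r^2\omega^2d)$. Finally, $r^2=T^{-2/d}/16$ and $64\omega^2d=(1+\frac{\ln T}d)^{-1}\ge T^{-1/d}$. ∎

**Remark 3.2.** For $d\ge\log_2T$ we have $T^{-3/d}\ge1/8$, so Theorem 3.1 matches [22, Theorem 3.1, Part 1] up to logarithmic factors. For every $d\ge10$ it gives $\alpha=\Omega(T^{1/30})$, which rules out any bound of the form $\mathrm{poly}(d,\log T,L,1/\epsilon)$.

## 4 Private Incremental Linear Regression Using Leverage Scores

Let $R=\max\{1,\|\mathcal C\|\}$. Write $\bar\theta=(\theta,1)\in\mathbb R^{d+1}$, so that $\|\bar\theta\|\le2R$ for $\theta\in\mathcal C$. Define
$$M_t=x_t\,(x_t^\top,\,-y_t)\in\mathbb R^{d\times(d+1)},\qquad S_t=\sum_{i\le t}M_i,\qquad Q_t=\sum_{i\le t}x_ix_i^\top .$$
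Then $\nabla\mathcal L_t(\theta)=2S_t\bar\theta$.

As in [22], we compute a private estimate $\tilde S_t$ of $S_t$ and run projected gradient descent with the gradient function $\theta\mapsto2\tilde S_t\bar\theta$. This procedure, NoisyProjGrad, is specified in Appendix B, where we prove the following guarantee. The term $\|\theta-\theta'\|_{Q_t}^2$ in its hypothesis is the allowance that curvature provides.

**Lemma 4.1.** *Suppose that*
$$2\,|\langle(\tilde S_t-S_t)\bar\theta,\ \theta-\theta'\rangle|\le\|\theta-\theta'\|_{Q_t}^2+a\qquad\text{for all }\theta,\theta'\in\mathcal C.$$
*Then the output of* NoisyProjGrad$(\mathcal C,\tilde S_t)$ *has excess risk at most $a+R^2$.*

### 4.1 Algorithm for the Streaming Setting

The parameters are
$$h=\lfloor\log_2T\rfloor+1,\qquad\ell=\ln\frac{12T}\beta,\qquad\sigma=\frac{12\sqrt{2\ln(5/\delta)}}\epsilon,\qquad p=h^{3/2}\big(2\sqrt{d+1}+\sqrt{2\ell}\big),$$
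$$\lambda=\sigma p,\qquad\eta=\frac1{4p\sqrt{dh\lambda}},\qquad K=\min\{T,\lceil16d^2h^2p^3\rceil\},\qquad\Lambda=\lfloor\log_2K\rfloor+1 .$$
Note that $K$ does not depend on $\epsilon$ or $\delta$.

The algorithm runs three Tree Mechanisms. Their noise is built from independent standard Gaussian matrices $Z_I\in\mathbb R^{d\times d}$ and $Z'_I,Z''_I\in\mathbb R^{d\times(d+1)}$.

> **Algorithm LevIncReg$(\epsilon,\delta,\beta)$**
>
> Set $A_0=\lambda I$. Open an empty *segment* and draw $\rho\sim\mathrm{Lap}(8/\epsilon)$. For $t=1,\dots,T$:
>
> 1. **Estimate the curvature.** Feed $x_tx_t^\top$ to a tree with $T$ leaves and node noise $\sigma\sqrt h\,Z_I$. Let $\tilde Q_t$ be its estimate. Let $G_t$ be $\frac12(\tilde Q_t+\tilde Q_t^\top)+2\lambda I$, with any negative eigenvalues replaced by $0$. If $G_t\preceq A_{t-1}$, set $A_t=A_{t-1}$. Otherwise set $A_t=A_{t-1}+G_t$.
>
> 2. **Sum the light points.** Call $t$ *light* if $x_t^\top A_t^{-1}x_t\le\eta^2$, and *heavy* otherwise. Feed $M_t\mathbf 1[t\text{ is light}]$ to a tree with $T$ leaves and node noise $\sigma\eta\sqrt h\,A_{e(I)}^{1/2}Z'_I$. Let $\tilde S_t^{\rm light}$ be its estimate.
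>
> 3. **Partition the stream.** Add $t$ to the open segment, and let $c_t$ be the number of heavy indices in that segment. If $c_t+\mathrm{Lap}(16/\epsilon)\ge\sigma+32\ell/\epsilon+\rho$, close the segment, open an empty one, and redraw $\rho$.
>
> 4. **Sum the heavy points.** If a segment has just closed and is among the first $K$ segments, feed the sum of its heavy $M_i$ to a tree with $K$ leaves and node noise $\sigma\sqrt\Lambda\,Z''_I$. Let $\tilde S_t^{\rm heavy}$ be the latest estimate of this tree, initially $0$.
>
> 5. **Optimize.** Put $\tilde S_t=\tilde S_t^{\rm light}+\tilde S_t^{\rm heavy}$, and output $\theta_t=$ NoisyProjGrad$(\mathcal C,\tilde S_t)$.

The algorithm stores $O(d^2\log T)$ real numbers. Besides standard matrix operations, each timestep uses $O(1+\|\tilde S_t\|_F^2)$ projections onto $\mathcal C$. With high probability this number is polynomial in $T$, $d$, $\sigma$ and $\ell$. The algorithm does not need to know $w(\mathcal C)$.

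**Lemma 4.2.** *Algorithm* LevIncReg *is $(\epsilon,\delta)$-differentially private.*

*Proof.* Regard Steps 1–4 as four mechanisms, each run over the entire stream. None of them uses the output of a later one. By Fact A.1(ii), it suffices to show that each is $(\epsilon/4,\delta/4)$-private for every fixed output of the earlier ones. The light and heavy labels are not part of any output.

In Step 1, changing one datapoint changes at most $h$ node sums, each by at most $2$ in Frobenius norm. The sensitivity is therefore less than $3\sqrt h$, and Fact A.1(i) applies.

Now fix the output of Step 1. This fixes $A_0\preceq A_1\preceq\dots\preceq A_T$, and the label of $t$ then depends only on $x_t$. If $t\in I$ is light, then
$$\|A_{e(I)}^{-1/2}M_t\|_F\le\sqrt2\,\|A_t^{-1/2}x_t\|\le\sqrt2\,\eta.$$
Multiply the value published at node $I$ in Step 2 by the fixed invertible matrix $\eta^{-1}A_{e(I)}^{-1/2}$. The result is a Gaussian mechanism with sensitivity at most $2\sqrt{2h}<3\sqrt h$ and noise level $\sigma\sqrt h$, so Fact A.1(i) applies again.

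In Step 3, neighboring streams differ in at most one label. The probability of a given partition is a product over its segments, and only the factor of the segment containing the changed index can differ. That factor is the probability of an outcome of AboveThreshold on queries of sensitivity $1$. By Fact A.2, it changes by a factor of at most $e^{\epsilon/4}$.

Once the partition is also fixed, a changed datapoint affects at most one leaf in Step 4, by at most $2\sqrt2$. The sensitivity is less than $3\sqrt\Lambda$, and Fact A.1(i) applies. Step 5 is post-processing. ∎

### 4.2 Utility Analysis

Let $\mathcal E$ be the event that

- every $Z_I$ and every $Z'_I$ has spectral norm at most $p/h^{3/2}$, and
- every Laplace variable used in Step 3 has absolute value at most $16\ell/\epsilon$.

These are at most $6T$ conditions. By Fact A.3(i) and the Laplace tail, each fails with probability at most $e^{-\ell}$. Hence $\Pr[\mathcal E]\ge1-\beta/2$.

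Put $V_t=Q_t+\lambda I$. We first show that $A_t$ approximates $V_t$ and that heavy points are rare.

**Lemma 4.3.** *On $\mathcal E$, we have $V_t\preceq A_t\preceq16dh\,V_t$ for all $t$, and at most $16d^2h^2p^3\sigma$ indices are heavy.*

*Proof.* On $\mathcal E$,
$$\|\tilde Q_t-Q_t\|\le h\cdot\sigma\sqrt h\cdot p/h^{3/2}=\lambda.$$
Hence $V_t\preceq G_t\preceq3V_t$. Both cases of the update rule give $A_t\succeq G_t\succeq V_t$.

Let $J\le T$ be the number of times $A_t$ changes. Since $V_t$ is nondecreasing, $A_t\preceq(1+3J)V_t$. At each change, $A_{t-1}^{-1/2}G_tA_{t-1}^{-1/2}$ is positive semidefinite and has an eigenvalue above $1$, so the determinant at least doubles. Using $V_T\preceq\lambda(1+T)I$ and $1+T\le2^h$, we get
$$2^J\le\frac{\det A_T}{\lambda^d}\le\big((1+3T)(1+T)\big)^d\le2^{4dh}.$$
Thus $1+3J\le16dh$.

By the matrix determinant lemma,
$$x_t^\top V_t^{-1}x_t=1-\frac{\det V_{t-1}}{\det V_t}\le\ln\frac{\det V_t}{\det V_{t-1}}.$$
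Summing gives $\sum_tx_t^\top V_t^{-1}x_t\le d\ln(1+T)\le dh$. Since $V_t\preceq A_t$, each heavy index contributes more than $\eta^2$ to this sum. There are therefore at most $dh/\eta^2=16d^2h^2p^3\sigma$ heavy indices. ∎

Next we show that curvature absorbs almost all of the noise added for light points.

**Lemma 4.4.** *Let $E_t^{\rm light}$ be the noise in $\tilde S_t^{\rm light}$. On $\mathcal E$, for all $t$, all $\theta\in\mathcal C$ and all $u\in\mathcal C-\mathcal C$,*
$$2|\langle E_t^{\rm light}\bar\theta,u\rangle|\le\|u\|_{Q_t}^2+12\sigma R^2 .$$

*Proof.* The matrix $E_t^{\rm light}$ is a sum of at most $h$ node noises, each with $A_{e(I)}\preceq A_t\preceq16dh\,V_t$. Therefore
$$\|V_t^{-1/2}E_t^{\rm light}\|\le h\cdot\sigma\eta\sqrt h\cdot4\sqrt{dh}\cdot\frac p{h^{3/2}}=\frac\sigma{\sqrt\lambda}.$$
Also $\|\bar\theta\|\le2R$ and $\|u\|_{V_t}\le\|u\|_{Q_t}+2R\sqrt\lambda$. It follows that
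$$2|\langle E_t^{\rm light}\bar\theta,u\rangle|\le\frac{4R\sigma}{\sqrt\lambda}\|u\|_{Q_t}+8\sigma R^2\le\|u\|_{Q_t}^2+\frac{4R^2\sigma^2}\lambda+8\sigma R^2 .$$
The claim follows from $\lambda\ge\sigma$. ∎

**Theorem 4.5 (Main Theorem).** *Let $\mathcal C\subset\mathbb R^d$ be compact and convex, and let $R=\max\{1,\|\mathcal C\|\}$. Algorithm* LevIncReg *is $(\epsilon,\delta)$-differentially private. On every stream with $\|x_t\|\le1$ and $|y_t|\le1$, with probability at least $1-\beta$, for all $t\in[T]$,*
$$\mathcal L_t(\theta_t)-\min_{\theta\in\mathcal C}\mathcal L_t(\theta)=O\left(\frac{R\Lambda\sqrt{\log(1/\delta)}}\epsilon\Big(w(\mathcal C)+R\sqrt{\Lambda+\log(1/\beta)}\Big)+\frac{R^2\log(T/\beta)}\epsilon\right),$$
*where $\Lambda=O\big(\min\{\log T,\ \log(d\log(T/\beta))\}\big)$.*

*Proof.* Privacy is Lemma 4.2. The bound on $\Lambda$ follows from the definition of $K$.

On $\mathcal E$, every closed segment contains at least $\sigma$ heavy indices. Lemma 4.3 then shows that at most $K$ segments close, so Step 4 discards none. Consequently,
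$$\tilde S_t-S_t=E_t^{\rm light}+E_t^{\rm heavy}-S_t^{\rm open},$$
where $E_t^{\rm heavy}$ is the noise in $\tilde S_t^{\rm heavy}$ and $S_t^{\rm open}$ is the sum of the heavy $M_i$ in the open segment. Let $\theta\in\mathcal C$ and $u\in\mathcal C-\mathcal C$.

On $\mathcal E$, the open segment has at most $\sigma+64\ell/\epsilon$ heavy indices after Step 3. Each of them satisfies $|\langle M_i\bar\theta,u\rangle|=|\langle x_i,\theta\rangle-y_i|\,|\langle x_i,u\rangle|\le4R^2$. Hence
$$2|\langle S_t^{\rm open}\bar\theta,u\rangle|\le8R^2(\sigma+64\ell/\epsilon).\tag{3}$$

The matrix $E_t^{\rm heavy}$ is either zero or one of the $K$ prefix noises of the third tree. Each prefix noise is a standard Gaussian matrix times a fixed scalar that is at most $\sigma\Lambda$. Apply Fact A.3(ii) to the symmetric set $\mathcal C-\mathcal C$ and the set $\mathcal C\times\{1\}$. Both have norm at most $2R$, and their widths are $2w(\mathcal C)$ and $w(\mathcal C)$. By a union bound over the $K$ prefixes, with probability at least $1-\beta/2$, for all $t$, $\theta$ and $u$,
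$$2|\langle E_t^{\rm heavy}\bar\theta,u\rangle|\le2\sigma\Lambda\Big(9R\,w(\mathcal C)+4R^2\sqrt{2\ln(2K/\beta)}\Big).\tag{4}$$

Add (3), (4) and the bound of Lemma 4.4, and apply Lemma 4.1. Since $K\le2^\Lambda$ and $\sigma=O(\sqrt L/\epsilon)$, this gives the stated bound. ∎

**Remark 4.6.** Take $R=1$ and constant $\beta$. Using only $\Lambda=O(\log T)$, the bound is at most
$$O\big(\sqrt L\,(w(\mathcal C)+\sqrt{\log T})\log T/\epsilon\big).$$
This is already smaller than the bound of [22, Theorem 4.2] by a factor $\Omega(\sqrt{\log T})$. For $1\le W\le T$, it is smaller than the bound of [22, Theorem 5.7] by a factor $\Omega((T/W)^{1/3})$. This weaker form also follows by applying Lemma 4.1 and the argument for (4) to a single tree over all the points. The split by leverage is what reduces the depth to $\Lambda$, and the next section shows that the result is optimal.

## 5 Private Incremental Linear Regression: Matching Lower Bounds

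In this section $\mathcal C=B_2^d$, and $c_0$ denotes a sufficiently large absolute constant.

### 5.1 Dependence on the Dimension

A regression algorithm need not reveal any prefix sum, and Section 4 shows that curvature helps it. We therefore use streams with negligible curvature, on which it must at least reveal the approximate *direction* of each prefix sum. The prior is chosen so that the prefix sums are an orthogonal transformation of the matrix $\Sigma^{-1}\mu$ in Lemma 2.1.

**Theorem 5.1.** *Let $\delta\le(\epsilon/d)^2$, $d\ge c_0L$ and $T\ge d/\epsilon$. Every $(\epsilon,\delta)$-differentially private $(\alpha,1/4)$-estimator for incremental linear regression over $B_2^d$ satisfies*
$$\alpha=\Omega\Big(\frac{\sqrt{dL}\,\log(d/L)}\epsilon\Big).$$

*Proof.* Set
$$D=\sqrt{d/L},\qquad K=\lfloor D^{1/4}\rfloor,\qquad n=\lfloor D^{3/2}\rfloor,\qquad k=\lfloor L/(2\epsilon)\rfloor.$$

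**The Prior.** Let $P$ be the $K\times K$ lower triangular all-ones matrix. Put $\Sigma=(P^\top P)^{-1/2}$ and $U=P\Sigma$. Then $U$ is orthogonal and $\|\Sigma\|=\|P^{-1}\|\le2$.

Draw $\mu\in\mathbb R^{K\times d}$ as in Lemma 2.1, and let
$$q=P\mu=U\Sigma^{-1}\mu.$$
The rows $q_j=\sum_{b\le j}\mu_b$ have laws $\mathcal N(0,v_j^2I_d)$ for some $v_j>0$. Define $\nu>0$ by
$$K\nu^2=\sum_jv_j^2=\operatorname{tr}(P\Sigma P^\top)=\operatorname{tr}\big((P^\top P)^{1/2}\big).$$
By Fact A.4, $(\ln K)/\pi\le\nu^2\le K$. In particular $\nu\ge1$, because $c_0$ is large.

**The Stream.** Define $s$ by $sn=\nu D/64$, so that $s\le D^{-3/8}$. Draw the $Z_{b,i}$ as in Lemma 2.1, and let $\omega=1/(4\sqrt d)$. The stream has $K$ blocks. Block $b$ contains $k$ copies of $(\mathrm{clip}(\omega Z_{b,i}),1)$ for each $i\in[n]$. This uses $knK\le kD^2\le T$ positions, and the rest are filled with $(0,0)$.

Let $F$ be the event that the excess risk exceeds $\alpha$ at some time, and let $F'$ be the event that clipping changes some point. The coordinates of $Z_{b,i}$ are independent with variance at most $3$. Fact A.3(iii) with $x=d$ gives $\Pr[F']\le nKe^{-d}\le de^{-d}\le e^{-10}$.

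**Accuracy Forces Correlation.** Let $\theta^{(j)}$ be the output after block $j$. Put $u_j=q_j/\|q_j\|$ and $\Xi_j=\sum_{b\le j}\sum_i\xi_{b,i}$. Outside $F'$, the loss after block $j$ is
$$k\Big(jn-2\omega\langle sn\,q_j+\Xi_j,\theta\rangle+\omega^2\sum_{b\le j}\sum_i\langle Z_{b,i},\theta\rangle^2\Big).$$
Compare $\theta^{(j)}$ with $u_j$, and drop the nonnegative quadratic term at $\theta^{(j)}$. Outside $F\cup F'$, this gives $\langle\theta^{(j)},q_j\rangle\ge\|q_j\|-Y_j$, where
$$Y_j=\frac1{sn}\Big(2\|\Xi_j\|+\frac\omega2\sum_{b\le j}\sum_i\langle Z_{b,i},u_j\rangle^2+\frac\alpha{2k\omega}\Big).$$

We have $\mathbb E\|\Xi_j\|\le\sqrt{nKd}$. Since $u_j$ depends only on $\mu$, we also have $\mathbb E\langle Z_{b,i},u_j\rangle^2\le2s^2d+1$. Hence
$$\frac{\mathbb EY_j}{\sqrt d}\le\frac{2\sqrt{nK}}{sn}+\frac{Ks}4+\frac{nK}{8d\,sn}+\frac{2\alpha}{ksn}.$$
The first three terms are $O(D^{-1/8})$, because $nK\le D^{7/4}\le d$, $sn\ge D/64$ and $Ks\le D^{-1/8}$. For large $c_0$, the right-hand side is therefore at most
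$$\tau:=\frac18+\frac{2\alpha}{ksn}.$$
Lemma 2.2 now gives
$$\mathbb E\langle\theta^{(j)},q_j\rangle\ge\sqrt d\,\big(\tfrac38v_j-\tau\big).\tag{5}$$

**Privacy Limits Correlation.** Let $H$ be the matrix with rows $v_j\theta^{(j)}/(\nu\sqrt K)$, so that $\|H\|_F\le1$. By (5) and $\sum_jv_j\le K\nu$,
$$\mathbb E\langle H,q\rangle\ge\sqrt{dK}\,\big(\tfrac38\nu-\tau\big).$$
On the other hand, $\langle H,q\rangle=\langle U^\top H,\Sigma^{-1}\mu\rangle$ and $\|U^\top H\|_F\le1$. Lemma 2.1 gives
$$\mathbb E\langle H,q\rangle\le4sn\sqrt{KL}=\nu\sqrt{dK}/16.$$
Thus $\tau\ge5\nu/16$. Since $\nu\ge1$, we get $2\alpha/(ksn)\ge\nu/8$, that is, $\alpha\ge k\nu^2D/1024$. The theorem follows from $k\ge L/(4\epsilon)$ and $\nu^2=\Omega(\log D)$. ∎

### 5.2 Dependence on the Stream Length

The next bound reduces from the threshold monitoring problem of Cohen et al. [9]. The nested-interval argument is theirs. We include it to obtain the dependence on $\epsilon$ and the failure probability $1/4$.

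**Proposition 5.2.** *Let $d\ge1$, $\epsilon T\ge c_0$ and $\delta\le\epsilon/(100\ln T)$. Every $(\epsilon,\delta)$-differentially private $(\alpha,1/4)$-estimator for incremental linear regression over $B_2^d$ satisfies $\alpha=\Omega(\log(\epsilon T)/\epsilon)$.*

*Proof.* Put $k=\lceil1/\epsilon\rceil$, $J=\lfloor\log_{17}(\epsilon T/4)\rfloor$ and $m=\lfloor Jk/3\rfloor$. Then $m+k17^J\le T$. Suppose for contradiction that $\alpha<m$.

Define the *alarm* as the first time $t>m$ at which $\langle\theta_t,e_1\rangle\ge0$. Let $\Gamma^0$ consist of $m$ copies of $(e_1,-1)$ followed by copies of $(0,0)$. On this stream, an alarm implies excess risk at least $m$, so an alarm occurs with probability at most $1/4$.

Let $I_0=\{m+1,\dots,m+k17^J\}$. For $j<J$, split $I_j$ into $17$ equal intervals. Among the last $16$, let $I_{j+1}$ be one that is least likely to contain the alarm on $\Gamma^j$. Obtain $\Gamma^{j+1}$ by writing $(e_1,1)$ into the first $k$ positions of $I_{j+1}$. These positions come after all previously modified ones.

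Let $p_j$ be the probability that the alarm lies in $I_j$ on $\Gamma^j$. Since $k\epsilon\le2$, group privacy gives
$$p_{j+1}\le e^2p_j/16+7\delta/\epsilon\le p_j/2+7\delta/\epsilon.$$
The streams $\Gamma^j$ and $\Gamma^{j+1}$ agree before $I_{j+1}$, so the outputs before $I_{j+1}$ have the same law on both. By induction, the probability of an alarm by the end of $I_J$ on $\Gamma^J$ is at most
$$\sum_{j=0}^Jp_j\le2p_0+14J\delta/\epsilon\le0.64 .$$

At that time, $\Gamma^J$ contains $Jk\ge3m$ copies of $(e_1,1)$. The optimal first coordinate is then at least $1/2$, and any output with a negative first coordinate has excess risk at least $(Jk+m)/4\ge m$. Accuracy forces an alarm by that time with probability at least $3/4$, a contradiction. ∎

### 5.3 Discussion about Theorem 4.5

**Corollary 5.3.** *Let $d$ be larger than an absolute constant, let $T\ge d/\epsilon$, and let*
$$\exp(-d^{0.99})\le\delta\le\min\{(\epsilon/d)^2,\ \epsilon/(100\ln T)\}.$$
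*The optimal $\alpha$ among $(\epsilon,\delta)$-differentially private $(\alpha,1/4)$-estimators for incremental linear regression over $B_2^d$ is*
$$\Theta\Big(\frac{\sqrt{d\log(1/\delta)}\,\log d+\log T}\epsilon\Big).$$

*Proof.* For the lower bound, combine Theorem 5.1 and Proposition 5.2, using $\ln(d/L)\ge0.01\ln d$ and $\ln(1/\epsilon)\le L\le\sqrt{dL}$.

For the upper bound, apply Theorem 4.5 with $w(B_2^d)\le\sqrt d$. If $\ln T\le d^4$, then $\Lambda=O(\log d)$ and the bound follows. Otherwise $L\le d\le(\ln T)^{1/4}$ and $\Lambda=O(\log\log T)$, so the whole bound is $O(\log T/\epsilon)$. ∎

We close with some instantiations, taking $\beta$ constant.

- **Lasso and polytopes.** Suppose $\mathcal C$ is the unit $L_1$-ball, the probability simplex, or the convex hull of $\mathrm{poly}(d)$ points of $B_2^d$. Then $w(\mathcal C)=O(\sqrt{\log d})$, and the excess risk is $O\big((\sqrt L\log^{3/2}(d\log T)+\log T)/\epsilon\big)$. The covariates may be dense and the linear fit may be poor. The width-based bound of [22] is at least $T^{1/3}$ here, even when $\mathrm{OPT}=0$.

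- **Regression can be easier than counting.** Let $\mathcal C=B_2^d$, let $d$ and $\epsilon$ be constant, and let $\delta=T^{-\Theta(1)}$. By Theorem 4.5 and Proposition 5.2, the optimal excess risk is $\Theta(\log T)$. For the same parameters, continually counting bits requires expected maximum error $\Omega(\log^2T)$ [18].

- **Other constraint sets.** The lower bounds also apply to the unit ball of a $d'$-dimensional subspace, whose width is $\Theta(\sqrt{d'})$. So Theorem 4.5 is tight for these sets whenever $d'\ge d^{\Omega(1)}$ and the hypotheses of Corollary 5.3 hold for $d'$. We do not claim tightness for every $\mathcal C$. In particular, we leave open the optimal power of $\log d$ for the $L_1$-ball.

## Appendix A: Additional Preliminaries

**Fact A.1** (see [12]).

(i) Let $\epsilon_0<1$. Adding independent $\mathcal N(0,s^2)$ noise to each coordinate of a function of $L_2$-sensitivity $\Delta$ is $(\epsilon_0,\delta_0)$-differentially private if $s>\Delta\sqrt{2\ln(1.25/\delta_0)}/\epsilon_0$.

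(ii) Under adaptive sequential composition, the parameters $\epsilon$ add and the parameters $\delta$ add.

(iii) For inputs that differ in at most $k$ positions, an $(\epsilon,\delta)$-differentially private algorithm satisfies Definition 2 with parameters $\big(k\epsilon,\ \delta(e^{k\epsilon}-1)/(e^\epsilon-1)\big)$.

**Fact A.2** (AboveThreshold [12, Theorem 3.23]). Add $\mathrm{Lap}(2/\epsilon_0)$ noise to a threshold, and add independent $\mathrm{Lap}(4/\epsilon_0)$ noise to each of a sequence of queries of sensitivity $1$. Reporting the index of the first noisy query that reaches the noisy threshold, or that none does, is $(\epsilon_0,0)$-differentially private.

**Fact A.3** (see [8, 11]). Let $Z$ be a standard Gaussian $m\times n$ matrix, let $g\in\mathbb R^N$ be standard Gaussian, and let $x>0$. Each of the following holds with probability at least $1-e^{-x}$.

(i) $\|Z\|\le\sqrt m+\sqrt n+\sqrt{2x}$.

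(ii) For fixed bounded sets $\mathcal U\subset\mathbb R^m$ and $\mathcal V\subset\mathbb R^n$,
$$\sup_{u\in\mathcal U,\,v\in\mathcal V}\langle u,Zv\rangle\le\sqrt2\big(\|\mathcal U\|w(\mathcal V)+\|\mathcal V\|w(\mathcal U)\big)+\|\mathcal U\|\|\mathcal V\|\sqrt{2x}.$$
This is Chevet's inequality combined with Gaussian concentration.

(iii) $\|g\|^2\le N+2\sqrt{Nx}+2x\le2N+3x$.

**Fact A.4** (see [19]). The singular values of the $K\times K$ lower triangular all-ones matrix are $1/\big(2\sin\frac{(2j-1)\pi}{4K+2}\big)$ for $j\in[K]$. In particular, the $j$th one lies between $K/(\pi j)$ and $K$.

## Appendix B: Noisy Projected Gradient Descent

The procedure NoisyProjGrad$(\mathcal C,\tilde S)$ sets
$$b=1+\|\tilde S\|_F,\qquad r=\lceil64b^2\rceil,\qquad\kappa=\frac1{2b\sqrt r},\qquad g(\theta)=2\tilde S\bar\theta.$$
It starts from a fixed $\vartheta_1\in\mathcal C$ and lets $\vartheta_{j+1}$ be the Euclidean projection of $\vartheta_j-\kappa g(\vartheta_j)$ onto $\mathcal C$. It returns $\frac1r\sum_{j\le r}\vartheta_j$.

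*Proof of Lemma 4.1.* Let $\theta^*$ minimize $\mathcal L_t$ over $\mathcal C$. We begin with the usual regret computation [28], which holds for arbitrary update vectors. Projection does not increase the distance to $\theta^*$, and $\|g(\vartheta_j)\|\le4Rb$. Hence
$$2\kappa\langle g(\vartheta_j),\vartheta_j-\theta^*\rangle\le\|\vartheta_j-\theta^*\|^2-\|\vartheta_{j+1}-\theta^*\|^2+16\kappa^2R^2b^2 .$$
Summing over $j$ and using $\|\vartheta_1-\theta^*\|\le2R$ gives
$$\frac1r\sum_{j\le r}\langle g(\vartheta_j),\vartheta_j-\theta^*\rangle\le\frac{8R^2b}{\sqrt r}\le R^2.$$
Since $\mathcal L_t$ is quadratic with Hessian $2Q_t$, the hypothesis of the lemma yields
$$\mathcal L_t(\vartheta_j)-\mathcal L_t(\theta^*)=\langle\nabla\mathcal L_t(\vartheta_j),\vartheta_j-\theta^*\rangle-\|\vartheta_j-\theta^*\|_{Q_t}^2\le\langle g(\vartheta_j),\vartheta_j-\theta^*\rangle+a .$$
Average over $j$ and use the convexity of $\mathcal L_t$. ∎

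## Appendix C: Proofs of the Lower Bound Tools

*Proof of Lemma 2.1.* Given $Z$, the matrix $\mu$ is Gaussian. The gradient of its conditional log-density with respect to $\mu_b$ is
$$-(\Sigma^{-1}\mu)_b+s\sum_i(Z_{b,i}-s\mu_b)=-(\Sigma^{-1}\mu)_b+s\sum_i\xi_{b,i},$$
and this gradient has conditional mean zero. Given $Z$, the output $\phi$ is independent of $\mu$. Therefore
$$\mathbb E\langle\phi,\Sigma^{-1}\mu\rangle=s\sum_{b,i}\mathbb E\langle\phi_b,\xi_{b,i}\rangle.\tag{6}$$

Fix $b$ and $i$, and let $X=\langle\phi_b/\|\phi_b\|,\xi_{b,i}\rangle$. Define $X'$ in the same way, with the same $\xi_{b,i}$, from a run in which $Z_{b,i}$ is replaced by $0$. The output of that run is independent of $\xi_{b,i}$, so $\Pr[X'^2>2L]\le2e^{-L}$.

Apply Fact A.1(iii) conditionally on $\mu$ and all the $\xi$'s, and then average. Since $k\epsilon\le L/2$,
$$\Pr[X^2>2L]\le e^{L/2}\cdot2e^{-L}+\frac{\delta e^{L/2}}\epsilon=2\sqrt\delta+\frac{\sqrt\delta}\epsilon\le\frac3N .$$
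Because $X^2\le\|\xi_{b,i}\|^2$, we have
$$X^2\le2L+5N\,\mathbf 1[X^2>2L]+(\|\xi_{b,i}\|^2-5N)_+ .$$
By Fact A.3(iii), the last term has expectation at most $\int_0^\infty e^{-N-x/3}\,dx\le2$. Hence $\mathbb EX^2\le2L+17\le16L$.

The Cauchy–Schwarz inequality now gives $\mathbb E\langle\phi_b,\xi_{b,i}\rangle\le4\sqrt L\,(\mathbb E\|\phi_b\|^2)^{1/2}$. Substitute this into (6) and use $\sum_b(\mathbb E\|\phi_b\|^2)^{1/2}\le\sqrt K$. ∎

*Proof of Lemma 2.2.* Since $\langle\psi,g\rangle\ge-\|g\|$ always holds,
$$\langle\psi,g\rangle\ge\|g\|\,(1-2\cdot\mathbf 1_F-2\cdot\mathbf 1_{F'})-Y.$$
We have $\mathbb E\|g\|\ge\mathbb E\|g\|_1/\sqrt N=v\sqrt{2N/\pi}$ and $\mathbb E[\|g\|\mathbf 1_F]\le\frac14\mathbb E\|g\|$. By Cauchy–Schwarz, $\mathbb E[\|g\|\mathbf 1_{F'}]\le e^{-5}v\sqrt N$. The lemma follows because $\frac12\sqrt{2/\pi}-2e^{-5}\ge\frac38$. ∎
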